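\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}}

\title{An Elementary Proof that Clerc's Operator on $S^n$\\ is a Differential Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.-L.~Clerc proved that multiplication by a coordinate on $S^n$, placed between two
suitable Knapp--Stein operators, becomes a differential operator. This theorem is
derived here, for every value of the parameter and with an explicit formula, by
differentiating a power of $|x-y|$ twice on the sphere. No Fourier transform,
distribution, chart or covariance argument is used. The inversion formula for the
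Knapp--Stein operators follows from the same identity.
\end{abstract}

\section{Introduction}

Denote by $S$ the unit sphere of $\mathbb R^{n+1}$, $n\geq 1$, by
$(I_\lambda)_{\lambda\in\mathbb C}$ the Knapp--Stein operators on $C^\infty(S)$, and by
$M$ the multiplication by the last coordinate $x_n$. The main result of
J.-L.~Clerc's article \cite[Theorem~3.2]{c17} asserts that
\[
\mathbf D_\lambda=I_{n-\lambda-1}\circ M\circ I_\lambda
\]
is a \emph{differential} operator. By construction $\mathbf D_\lambda$ is covariant
under the conformal group of the equator $\{x_n=0\}$. Products of these operators,
restricted to the equator, give the families of A.~Juhl~\cite{j}.

Clerc's proof moves the problem to $\mathbb R^n$ and uses the Fourier transform of the
Riesz distributions. The triple composition is not defined on the Schwartz space, so he
proves an identity with one Knapp--Stein operator on each side. From it he deduces the
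covariance of a differential operator on $\mathbb R^n$, glues two charts, and concludes
with the inversion formula for $I_\lambda$. M.~Fischmann, B.~{\O}rsted and P.~Somberg
\cite[Section~3.1]{fos} give a short version of the Fourier computation on
$\mathbb R^n$, in which the composition is treated formally and the return to the sphere
is not discussed. Fourier analysis is also the tool in later uses of the method,
see~\cite{bck}.

The proof in this article never leaves the sphere. For an explicit second order operator
$\mathbf E_\lambda$, acting in the variable $x$, the chain rule gives
\begin{equation}\label{key0}
\mathbf E_\lambda\,|x-y|^{-2\lambda}=2\lambda(2\lambda-n+2)\,y_n\,|x-y|^{-2\lambda-2}.
\end{equation}
When $\operatorname{Re}\lambda<-1$ the function $|x-y|^{-2\lambda}$ is of class $C^2$, so
\eqref{key0} can be integrated in $y$ as it stands. The result is
$\mathbf E_\lambda I_{n-\lambda}=-4\lambda I_{n-\lambda-1}M$. Since $I_\lambda$ inverts
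$I_{n-\lambda}$ up to a scalar, the theorem follows. The inversion formula is
classical~\cite{ks}, but it is not assumed: it is deduced from the same relation. The
whole proof is in Section~\ref{s:proof}. The last two sections recover the iterated
operators of~\cite{c17} and the flat expression found there.

The ingredients have antecedents. The first of the two derivatives which make up
\eqref{key0} is the Bernstein--Sato identity on the sphere \cite[Section~3]{c11}. For the
conformal powers of the Laplacian, the second corresponds to a commutator formula of
J.S.~Case \cite[Section~3]{ca}. In ambient coordinates, \eqref{key0} is a scalar instance
of the two-point crossing relation of D.~Karateev, P.~Kravchuk and
D.~Simmons-Duffin~\cite{kks}, who use it to move weight-shifting operators through shadow
integrals. Its flat analog with $y_n=0$ appears in~\cite{fos}. For the place of
$\mathbf E_\lambda$ in conformal geometry see~\cite{jo}. The plan of proving an identity
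with one Knapp--Stein operator on each side and then inverting is Clerc's, and the
induction in Proposition~\ref{p:inv} is in the spirit of~\cite{boo}. The contribution of
this article is the proof: \eqref{key0}, used on the sphere in a range of $\lambda$ where
nothing is singular, replaces all the Fourier analysis and all the group theory.

\section{The Knapp--Stein operators and the family $\mathbf E_\lambda$}

Write $x=(x_0,\dots,x_n)$ for a point of $S$ and $dx$ for the Euclidean surface measure.
With the normalization of~\cite{c17}, the Knapp--Stein operator is
\begin{equation}\label{KS}
I_\lambda f(x)=\frac{1}{\Gamma(\lambda-\frac n2)}\int_S|x-y|^{2\lambda-2n}f(y)\,dy,
\qquad \operatorname{Re}\lambda>\frac n2 .
\end{equation}
For other values of $\lambda$ it is defined by analytic continuation, which yields an
entire family of continuous operators on $C^\infty(S)$. This is part of the definition of
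$\mathbf D_\lambda$; a proof is recalled in Remark~\ref{r:cont}. A product of such
families is again entire, by the Banach--Steinhaus theorem. Hence an identity between
products need only be checked for $\lambda$ in a nonempty open set.

In polar coordinates centered at $x$, one has $|x-y|=2\sin\frac\theta2$, and $I_\lambda 1$
is a Beta integral:
\begin{equation}\label{one}
I_\lambda1=\frac{2\pi^{n/2}}{\Gamma(\frac n2)\Gamma(\lambda-\frac n2)}
\int_0^\pi\Big(2\sin\frac\theta2\Big)^{2\lambda-2n}\sin^{n-1}\theta\,d\theta
=\frac{2^{2\lambda-n}\pi^{n/2}}{\Gamma(\lambda)} .
\end{equation}

Let $\nabla$ and $\Delta=\operatorname{div}\nabla$ be the gradient and the Laplacian
of~$S$. On linear functions they are given by
\begin{equation}\label{lin}
\nabla\langle v,x\rangle=v-\langle v,x\rangle x,\qquad
\Delta\langle v,x\rangle=-n\langle v,x\rangle,\qquad v\in\mathbb R^{n+1}.
\end{equation}
For $0\leq j\leq n$ put $M_jf=x_jf$ and $V_jf=\langle\nabla x_j,\nabla f\rangle$, and
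introduce the differential operator
\begin{equation}\label{E}
\mathbf E_{\lambda,j}=M_j\Delta+(2\lambda-n+2)V_j-\lambda(\lambda+1)M_j .
\end{equation}
The index is dropped when $j=n$, so that $M=M_n$ and
$\mathbf E_\lambda=\mathbf E_{\lambda,n}$.

\begin{Theorem}\label{main}
For every $\lambda\in\mathbb C$, the composition
$\mathbf D_\lambda=I_{n-\lambda-1}MI_\lambda$ is a differential operator on~$S$, namely
\[
\mathbf D_\lambda=-\frac{\pi^n}{4\,\Gamma(\lambda+1)\Gamma(n-\lambda)}\,\mathbf E_\lambda .
\]
\end{Theorem}

The next section is devoted to the proof.

\section{The action of $\mathbf E_\lambda$ on the Knapp--Stein kernel}\label{s:proof}

\begin{Lemma}\label{l:key}
Fix $y\in S$ and let $r(x)=|x-y|^2$. Then, on $S\setminus\{y\}$,
\begin{equation}\label{key}
\mathbf E_{\lambda,j}\,r^{-\lambda}=2\lambda(2\lambda-n+2)\,y_j\,r^{-\lambda-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $r=2-2\langle x,y\rangle$, formula \eqref{lin} gives
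\[
\Delta r=n(2-r),\qquad |\nabla r|^2=r(4-r),\qquad V_jr=2(x_j-y_j)-x_jr .
\]
By the chain rule,
\begin{align}
\Delta r^{-\lambda}&=2\lambda(2\lambda-n+2)\,r^{-\lambda-1}
-\lambda(\lambda-n+1)\,r^{-\lambda},\label{BS}\\
V_jr^{-\lambda}&=2\lambda(y_j-x_j)\,r^{-\lambda-1}+\lambda x_j\,r^{-\lambda}.\nonumber
\end{align}
Multiply the first line by $x_j$, the second by $2\lambda-n+2$, and add. The sum is
$2\lambda(2\lambda-n+2)y_jr^{-\lambda-1}+\lambda(\lambda+1)x_jr^{-\lambda}$, which proves
\eqref{key}.
\end{proof}

\begin{Proposition}\label{p:shift}
For every $\lambda\in\mathbb C$,
\begin{equation}\label{shift}
\mathbf E_{\lambda,j}\,I_{n-\lambda}=-4\lambda\,I_{n-\lambda-1}\,M_j .
\end{equation}
\end{Proposition}

\begin{proof}
It suffices to treat $\operatorname{Re}\lambda<-1$. Then $|x-y|^{-2\lambda}$ is of class
$C^2$ on $S\times S$, so \eqref{key} holds for $x=y$ as well, and one may differentiate
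under the integral sign in \eqref{KS}:
\[
\mathbf E_{\lambda,j}I_{n-\lambda}f(x)
=\frac{2\lambda(2\lambda-n+2)}{\Gamma(\frac n2-\lambda)}
\int_S|x-y|^{-2\lambda-2}\,y_jf(y)\,dy .
\]
As $\Gamma(\frac n2-\lambda)=-\frac12(2\lambda-n+2)\Gamma(\frac n2-\lambda-1)$, the
right-hand side is $-4\lambda I_{n-\lambda-1}M_jf(x)$.
\end{proof}

The next statement is the classical inversion formula. A reader who accepts it may go
directly to the proof of Theorem~\ref{main}.

\begin{Proposition}\label{p:inv}
For every $\lambda\in\mathbb C$,
\begin{equation}\label{inv}
I_\lambda I_{n-\lambda}=I_{n-\lambda}I_\lambda=\gamma(\lambda)\id,\qquad\text{where}\quad
\gamma(\lambda)=\frac{\pi^n}{\Gamma(\lambda)\Gamma(n-\lambda)} .
\end{equation}
\end{Proposition}

\begin{proof}
Take transposes with respect to the bilinear form $\int_Sfg\,dx$. The kernel in
\eqref{KS} is symmetric, so $I_\lambda^t=I_\lambda$. From $\Delta x_j=-nx_j$ one gets
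$(M_j\Delta)^t=M_j\Delta+2V_j-nM_j$ and $V_j^t=-V_j+nM_j$, whence
\[
\mathbf E_{\lambda,j}^t=M_j\Delta+(n-2\lambda)V_j-(n-1-\lambda)(n-\lambda)M_j
=\mathbf E_{n-1-\lambda,j}.
\]
Thus the transpose of \eqref{shift}, written at $n-1-\lambda$, is
$I_{\lambda+1}\mathbf E_{\lambda,j}=-4(n-1-\lambda)M_jI_\lambda$. Computing
$I_{\lambda+1}\mathbf E_{\lambda,j}I_{n-\lambda}$ by this relation and by \eqref{shift}
gives
\[
\lambda\,I_{\lambda+1}I_{n-\lambda-1}M_j=(n-1-\lambda)\,M_jI_\lambda I_{n-\lambda}.
\]
Put $R_\lambda=I_\lambda I_{n-\lambda}-\gamma(\lambda)\id$. Since
$\lambda\gamma(\lambda+1)=(n-1-\lambda)\gamma(\lambda)$, it follows that
\[
\lambda\,R_{\lambda+1}M_j=(n-1-\lambda)\,M_jR_\lambda .
\]
So if $R_\lambda f=0$ for all $\lambda$, then $R_\lambda(x_jf)=0$ for all $\lambda$ (at
$\lambda=1$ by continuity). Now $R_\lambda1=0$ by \eqref{one}. By induction on the degree,
$R_\lambda$ vanishes on polynomials. These are dense in $C^\infty(S)$, so $R_\lambda=0$.
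Replacing $\lambda$ by $n-\lambda$ gives the other equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $j=n$ in \eqref{shift} and compose on the right with $I_\lambda$. By \eqref{inv},
\[
\gamma(\lambda)\,\mathbf E_\lambda=-4\lambda\,\mathbf D_\lambda .
\]
As $\lambda\Gamma(\lambda)=\Gamma(\lambda+1)$, this is the assertion for $\lambda\neq0$.
The case $\lambda=0$ follows by continuity.
\end{proof}

\begin{Remark}\label{r:cont}
The continuation of $I_\lambda$ also comes from \eqref{BS}, by the standard argument
(cf.~\cite{c11}). For $\operatorname{Re}\lambda>\frac n2$, the operator \eqref{KS} is a
convolution on ${\rm SO}(n+1)$ with an integrable function depending holomorphically on
$\lambda$, hence a holomorphic family of continuous operators on $C^\infty(S)$.
Integrating \eqref{BS} as in Proposition~\ref{p:shift} gives
\[
I_{n-\lambda-1}=-\frac1{4\lambda}\big(\Delta+\lambda(\lambda-n+1)\big)I_{n-\lambda},
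\qquad\operatorname{Re}\lambda<-1 .
\]
Each use of this formula moves the boundary of the half-plane of definition one unit to
the left. No pole arises at $\lambda=0$, because $I_nf$ is constant and so
$\Delta I_nf=0$.
\end{Remark}

\section{The family $\mathbb D_{\lambda,N}$}

The operators which lead to Juhl's families in \cite{c17} are
$\mathbb D_{\lambda,N}=I_{n-\lambda-N}M^NI_\lambda$. They require no further computation.

\begin{Proposition}
For $N\geq1$ and $\lambda\in\mathbb C$,
\[
\mathbb D_{\lambda,N}=\frac{(-1)^N\pi^n}{4^N\,\Gamma(\lambda+N)\Gamma(n-\lambda)}\,
\mathbf E_{\lambda+N-1}\cdots\mathbf E_{\lambda+1}\mathbf E_\lambda .
\]
\end{Proposition}

\begin{proof}
Applying \eqref{shift} $N$ times gives
\[
\mathbf E_{\lambda+N-1}\cdots\mathbf E_\lambda\,I_{n-\lambda}
=(-4)^N\lambda(\lambda+1)\cdots(\lambda+N-1)\,I_{n-\lambda-N}M^N .
\]
Compose on the right with $I_\lambda$, use \eqref{inv}, and extend by continuity to
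$\lambda=0,-1,\dots,1-N$.
\end{proof}

\section{The expression of $\mathbf E_\lambda$ in the non-compact picture}

This section, which plays no role in the proof of the theorem, identifies \eqref{E} with
the operator of \cite{c17}. For $\xi\in\mathbb R^n$ put
$\kappa(\xi)=2(1+|\xi|^2)^{-1}$, and let
$c(\xi)=(\kappa(\xi)-1,\kappa(\xi)\xi)\in S$ be the inverse stereographic projection. It
satisfies $|c(\xi)-c(\eta)|^2=\kappa(\xi)\kappa(\eta)|\xi-\eta|^2$. Set
\[
C_\lambda f=\kappa^\lambda\,(f\circ c),\qquad
E_\lambda=\xi_n\Delta_{\mathbb R^n}+(2\lambda-n+2)\frac{\partial}{\partial\xi_n}.
\]

\begin{Proposition}
For every $\lambda\in\mathbb C$, $C_{\lambda+1}\mathbf E_\lambda=E_\lambda C_\lambda$.
\end{Proposition}

\begin{proof}
Both sides are entire in $\lambda$, so one may assume $\operatorname{Re}\lambda<-1$ and
$\lambda\notin\mathbb Z$. Let $y=c(\eta)$ and $r(x)=|x-y|^2$. Then
$C_\lambda r^{-\lambda}(\xi)=\kappa(\eta)^{-\lambda}|\xi-\eta|^{-2\lambda}$, and
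differentiation gives
\[
E_\lambda C_\lambda r^{-\lambda}(\xi)
=2\lambda(2\lambda-n+2)\,\eta_n\,\kappa(\eta)^{-\lambda}|\xi-\eta|^{-2\lambda-2}.
\]
By \eqref{key} and $y_n=\kappa(\eta)\eta_n$, this equals
$C_{\lambda+1}\mathbf E_\lambda r^{-\lambda}(\xi)$. Integrating against $f(y)\,dy$ shows
that the two operators agree on the image of $I_{n-\lambda}$. By \eqref{inv}, this image
is all of $C^\infty(S)$.
\end{proof}

\begin{Remark}
Consequently the normalized operator
$\widetilde{\mathbf D}_\lambda=\Gamma(\lambda+1)\Gamma(n-\lambda)\mathbf D_\lambda$ of
\cite{c17} is expressed on $\mathbb R^n$ by $-\frac{\pi^n}{4}E_\lambda$. The factor
$\pi^{-n}$ printed at the end of Section~4 of that article should read $\pi^n$, in
agreement with \eqref{inv}.
\end{Remark}

\end{document}
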